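\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for a fractional Neumann problem]{A short semigroup proof of the Stinga--Volzone theorems on a fractional semilinear Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^n$, $n\geq2$, be a smooth bounded domain and let $1<p<(n+1)/(n-1)$. Stinga and Volzone proved that the problem
$$\begin{cases}
(-\e\Delta)^{1/2}u+u=u^p,\quad u>0,&\hbox{in}~\Omega,\\
\partial_\nu u=0,&\hbox{on}~\partial\Omega,
\end{cases}$$
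has, for small $\e$, a nonconstant regular solution with energy $O(\e^{n/2})$, which forms spikes. They also proved that all solutions are bounded independently of $\e$, and that $u\equiv1$ is the only one for large $\e$. We give a short proof of these results. It rests on Duhamel's formula for the Poisson semigroup, stopped at a finite time. This one identity replaces the integrability bootstrap, the strong maximum principle, the Harnack inequality and both Moser iterations of the original argument.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

C.-S. Lin, W.-M. Ni and I. Takagi \cite{LNT} reduced the search for steady states of the Keller--Segel chemotaxis system to the Neumann problem for $-\e\Delta u+u=u^p$. For subcritical $p$ they found spike solutions when $\e$ is small and only constants when $\e$ is large. Letting the chemical diffuse nonlocally, P. R. Stinga and B. Volzone \cite{SV} arrived at
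\begin{equation}\label{P}
\begin{cases}
(-\e\Delta)^{1/2}u+u=u^p,\quad u>0,&\hbox{in}~\Omega,\\
\partial_\nu u=0,&\hbox{on}~\partial\Omega,
\end{cases}
\qquad 1<p<\frac{n+1}{n-1},
\end{equation}
where the operator is the spectral square root of the Neumann Laplacian $-\e\Delta_N$. By the extension method \cite{ST}, $u$ is the trace on $\{y=0\}$ of a solution to
\begin{equation}\label{Pext}
\begin{cases}
\e\Delta_xv+v_{yy}=0,&\hbox{in}~\C:=\Omega\times(0,\infty),\\
\partial_\nu v=0,&\hbox{on}~\partial\Omega\times[0,\infty),\\
-v_y+v=v_+^p,&\hbox{on}~\Omega\times\{0\},
\end{cases}
\end{equation}
whose energy is
$$\mathcal{I}_\e(v)=\frac12\iint_\C\big(\e|\nabla_xv|^2+v_y^2\big)\,dx\,dy+\int_\Omega\Big(\frac{v(x,0)^2}{2}-\frac{v_+(x,0)^{p+1}}{p+1}\Big)\,dx.$$

The main theorem of \cite{SV}, Theorem 4.3 there, says that for small $\e$ problem \eqref{Pext} has a positive nonconstant classical solution $v_\e\in C^{1,\alpha}(\overline\C)$ with $\mathcal{I}_\e(v_\e)\leq C\e^{n/2}$. Theorems 5.1, 5.2, 5.5 and 5.6 of that paper complete the picture. The traces $u_\e$ stay bounded, their upper level sets lie in a bounded number of cubes of side $\sqrt\e$, all solutions to \eqref{P} obey a bound independent of $\e$, and they are constant for large $\e$. We prove all these statements under the same hypotheses.

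The existence proof in \cite{SV} identifies the energy space with $H^{1/2}(\Omega)$ and applies the Mountain Pass Lemma on the cylinder. Regularity comes from a bootstrap based on a linear theory in $L^q$, $BMO$ and H\"older spaces, and positivity from the strong maximum principle of \cite{MPV}. The remaining results need two Moser iterations, a Harnack inequality up to the boundary, and a blow-up analysis in three cases which ends with the Liouville theorem of B. Hu \cite{Hu}. The closest later work is by E. Cinti and M. Talluri \cite{CT}, who treat all powers $s\in(0,1)$ of the Laplacian along the same general lines.

Our starting point is that a solution to \eqref{P} is an equilibrium of the corresponding evolution equation. So, with $S_t=e^{-t}e^{-t(-\e\Delta_N)^{1/2}}$,
\begin{equation}\label{D}
u=S_tu+\int_0^tS_s(u^p)\,ds,\quad\hbox{for every}~t>0.
\end{equation}
The case $t=\infty$ is the resolvent formula used in \cite{SV,CT}. The gain comes from keeping $t$ free. For small $t$ the integral can be absorbed in the left hand side, and then $u$ is controlled by $S_tu$, which is essentially an average of $u$ at scale $t\sqrt\e$. This gives boundedness in one step and uniformly in $\e$. It also counts the spikes, and it lets one blow-up argument handle small and large $\e$ together. For large $t$, the inequality $u\geq S_tu$ gives strict positivity. The same semigroup reduces existence to the fact that a compact operator on $L^2$ attains its norm. Finally, we obtain regularity from the observation that $v_y+v^p-v$ vanishes on the base of the cylinder and so can be reflected.

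Several ingredients are borrowed. Constrained minimization is a standard substitute for the mountain pass when the nonlinearity is a power, and Sobolev embeddings are derived from semigroup bounds in \cite{Davies}. Treating $u^{p-1}$ as a potential goes back at least to \cite{BK}. Short time smoothing is familiar from Schr\"odinger semigroups \cite{Simon} and semilinear heat equations \cite{Weissler}, and the use of an operator that contracts in two spaces is the regularity lifting of \cite{CL}. The first of our two reflections, that of the primitive of $v$ in $y$, comes from \cite{CSM,CTan}; this primitive is also used in \cite{SV}. The blow-up method is due to B. Gidas and J. Spruck \cite{GS}. The Liouville theorem it requires is known \cite{Hu,Ou}, but we prove it, so that no nonlinear result is quoted. That proof combines moving spheres \cite{LZ}, energy estimates in place of the maximum principle \cite{Terracini}, and the use of a single center \cite{DQ}. The last step, from the uniform bound to nonexistence, is the argument of \cite{NT,SV}. The linear estimates and the Harnack inequality of \cite{SV} are neither used nor reproved.

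Section \ref{S2} sets up the semigroup and the notion of solution. Section \ref{S3} shows that solutions are bounded, positive and regular. The main theorem (Theorem \ref{main}) is proved in Section \ref{S4}. Section \ref{S5} contains the results on spikes (Theorem \ref{shape}), on the uniform bound (Theorem \ref{unif}) and on large $\e$ (Theorem \ref{rigid}).

In what follows $\Omega\subset\R^n$, $n\geq2$, is smooth, bounded and connected. We write $\|\cdot\|_q$ for the $L^q$ norm and $u_\Omega$ for the mean of $u$. Constants $C,c$ depend only on $\Omega$, $p$ and any parameters shown as subscripts. We set
$$\delta=\sqrt\e,\qquad r=\frac{p+1}{p-1}.$$
The upper bound on $p$ in \eqref{P} says exactly that $r>n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Poisson semigroup and extension problem for $(-\e\Delta_N)^{1/2}$}\label{S2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $0=\lambda_0<\lambda_1\leq\cdots$ be the Neumann eigenvalues of $-\Delta$ in $\Omega$, with orthonormal eigenfunctions $\varphi_k$, and write $f_k=\int_\Omega f\varphi_k\,dx$. A function $f\in L^2(\Omega)$ is in $H^1(\Omega)$ if and only if $\sum\lambda_kf_k^2<\infty$, and then this sum is $\|\nabla f\|_2^2$. Apart from textbook material, we quote two classical facts about the ordinary Laplacian.

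\begin{itemize}
\item[(H)] The Neumann heat kernel $h_s(x,z)$ is symmetric, has integral $1$ in $z$, and satisfies
$$0\leq h_s(x,z)\leq C\max\{s^{-n/2},1\}\,e^{-c|x-z|^2/s},\quad x,z\in\overline\Omega,~s>0.$$
See \cite[Section~3.2]{Davies} or \cite{CKO}.
\item[(E)] Let $G$ be a smooth domain, $2\leq q<\infty$ and $f\in L^q_\loc(\overline G)$. If $w\in H^1_\loc(\overline G)$ is a weak solution to $\Delta w=f$ in $G$, $\partial_\nu w=0$ on $\partial G$, then $w\in W^{2,q}_\loc(\overline G)$. If $G$ is bounded, then $\|w\|_{W^{2,q}}\leq C_{G,q}(\|f\|_q+\|w\|_q)$. See \cite{ADN} and \cite[Chapter~2]{Grisvard}.
\end{itemize}

\subsection{The semigroup}

Put $a_k=1+\delta\sqrt{\lambda_k}$ and
$$P_tf=\sum_{k\geq0}e^{-t\sqrt{\lambda_k}}f_k\varphi_k,\qquad S_tf=e^{-t}P_{\delta t}f=\sum_{k\geq0}e^{-ta_k}f_k\varphi_k.$$
By subordination, $P_t$ has the kernel $P_t(x,z)=\frac{t}{2\sqrt\pi}\int_0^\infty e^{-t^2/(4s)}h_s(x,z)s^{-3/2}\,ds$, which is nonnegative, symmetric and of integral $1$. By (H), the range $s<1$ contributes at most $Ct(t+|x-z|)^{-n-1}$ and the range $s>1$ at most $Ct$. As $\Omega$ is bounded,
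\begin{equation}\label{kernel}
0\leq P_t(x,z)\leq\frac{Ct}{(t+|x-z|)^{n+1}},\quad 0<t\leq1.
\end{equation}
Thus $P_t$ is a contraction on every $L^q(\Omega)$ and maps $L^1$ to $L^\infty$ with norm at most $C\min\{t,1\}^{-n}$. By interpolation,
\begin{equation}\label{smooth}
\|P_tf\|_b\leq C\min\{t,1\}^{-n(1/a-1/b)}\|f\|_a,\quad1\leq a\leq b\leq\infty.
\end{equation}

Consider the form $Q(f,g)=\sum a_kf_kg_k$ and the Hilbert space
$$\mathcal{H}=\{f\in L^2(\Omega):Q(f):=Q(f,f)<\infty\}.$$
The operator $Bf=\sum a_k^{-1/2}f_k\varphi_k$ is an isometry of $L^2(\Omega)$ onto $\mathcal{H}$.

\begin{lemma}\label{compact}
The operator $B$ is compact from $L^2(\Omega)$ to $L^{p+1}(\Omega)$, and $|Bf|\leq B|f|$.
\end{lemma}

\begin{proof}
We have $B=\pi^{-1/2}\int_0^\infty S_t\,t^{-1/2}\,dt$, which gives the inequality. Since $\frac12-\frac1{p+1}=\frac1{2r}$, the norm of $S_t:L^2\to L^{p+1}$ is at most $Ce^{-t}\min\{\delta t,1\}^{-n/(2r)}$. As $n<r$, the integral converges in this operator norm. Each $S_t=S_{t/2}S_{t/2}$ is compact from $L^2$ to $L^{p+1}$, because $S_{t/2}$ is compact on $L^2$.
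\end{proof}

In particular $\mathcal{H}\subset L^{p+1}(\Omega)$, and the following makes sense.

\begin{definition}\label{def}
A solution to \eqref{P} is a function $u\in\mathcal{H}$, $u\geq0$, $u\not\equiv0$, such that
\begin{equation}\label{weak}
Q(u,f)=\int_\Omega u^pf\,dx,\quad\hbox{for all}~f\in\mathcal{H}.
\end{equation}
\end{definition}

\subsection{The extension}

Let us check that this agrees with the definition in \cite{SV}. There $\mathsf{H}^\e(\C)$ is the completion of $H^1(\C)$ for the scalar product
$$(v,w)_\e=\iint_\C\big(\e\nabla_xv\cdot\nabla_xw+v_yw_y\big)\,dx\,dy+\int_\Omega\tr v\,\tr w\,dx,$$
where $\tr v=v(\cdot,0)$. A function $v\in\mathsf{H}^\e(\C)$ is a weak solution to \eqref{Pext} if $(v,w)_\e=\int_\Omega(\tr v)_+^p\tr w\,dx$ for all $w\in\mathsf{H}^\e(\C)$.

The functions $\psi_k=e^{-\delta y\sqrt{\lambda_k}}\varphi_k$ belong to $\mathsf{H}^\e(\C)$, the constant $\psi_0$ being the limit of $e^{-y/j}\varphi_0$. Green's formula gives $(\psi_k,w)_\e=a_k(\tr w)_k$. So the $a_k^{-1/2}\psi_k$ are orthonormal, and $\tr w\in\mathcal{H}$ by Bessel's inequality. For $f\in\mathcal{H}$, the extension $Ef=\sum f_k\psi_k=P_{\delta y}f$ therefore satisfies
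$$(Ef,w)_\e=Q(f,\tr w),\quad\hbox{for all}~w\in\mathsf{H}^\e(\C).$$
Hence \eqref{weak} implies that $Eu$ is a weak solution to \eqref{Pext}. Conversely, testing with $Ef$ shows that a nonnegative trace of a weak solution satisfies \eqref{weak}. Taking $f=u$ we get, for every solution,
\begin{equation}\label{energy}
(Eu,Eu)_\e=Q(u)=\int_\Omega u^{p+1}\,dx=2r\,\mathcal{I}_\e(Eu).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weak solutions: boundedness, positivity and regularity}\label{S3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Boundedness and positivity}

Every solution satisfies the hypothesis of the next result for some $K$.

\begin{theorem}[Duhamel estimate]\label{duhamel}
Let $u$ be a solution to \eqref{P} with $\int_\Omega u^{p+1}\,dx\leq K\rho^n$, where $\rho=\min\{\delta,1\}$. Then \eqref{D} holds, $\|u\|_\infty\leq C_K$, and $\operatorname{ess\,inf}_\Omega u>0$.
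\end{theorem}

\begin{proof}
Consider the linear operator $T_tf=\int_0^tS_s(u^{p-1}f)\,ds$. We have $\|u^{p-1}\|_r\leq K^{1/r}\rho^{n/r}$, with $r>2$, and $\min\{\delta s,1\}\geq\rho\min\{s,1\}$. So \eqref{smooth} and H\"older's inequality give
$$\|S_s(u^{p-1}f)\|_b\leq CK^{1/r}\min\{s,1\}^{-n/r}\|f\|_b,\quad\hbox{for}~b=2~\hbox{and}~b=\infty.$$
Since $n<r$, the operator $T_t$ is bounded on $L^2$ and on $L^\infty$. By \eqref{weak}, $(u^p)_k=a_ku_k$, so $(T_tu)_k=(1-e^{-ta_k})u_k$. This means that $u=S_tu+T_tu$, which is \eqref{D}.

Fix $t\leq1$, depending only on $K$, $p$ and $\Omega$, such that $T_t$ has norm at most $1/2$ on both spaces. Then $u=\sum_{j\geq0}T_t^jS_tu$ in $L^2$. As $S_tu$ is bounded, the series also converges in $L^\infty$, and
$$\|u\|_\infty\leq2\|S_tu\|_\infty\leq C(\rho t)^{-n/(p+1)}\|u\|_{p+1}\leq C(Kt^{-n})^{1/(p+1)}.$$

Finally, $\|P_{s+1}u-u_\Omega\|_\infty\leq C\|P_s(u-u_\Omega)\|_2\to0$ as $s\to\infty$. For large $s$, \eqref{D} then gives $u\geq S_su\geq e^{-s}u_\Omega/2>0$.
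\end{proof}

\subsection{Regularity}

\begin{theorem}[Regularity]\label{reg}
If $u$ is a solution to \eqref{P}, then $Eu$ is smooth in $\overline\Omega\times(0,\infty)$, belongs to $C^{1,\alpha}(\overline\C)$ for all $0<\alpha<1$, is positive in $\overline\C$, and solves \eqref{Pext} classically.
\end{theorem}

\begin{proof}
Let $V(x,y)=P_yu(x)$, so that $Eu(x,y)=V(x,\delta y)$. For each $y_0>0$, the series for $V$ and all its derivatives converge uniformly and boundedly on $\overline\Omega\times[y_0,\infty)$. There $V$ is harmonic and $\partial_\nu V=0$. By Theorem \ref{duhamel}, $V$ takes values in a compact subinterval of $(0,\infty)$, on which $F(s)=(s^p-s)/\delta$ is smooth.

Equation \eqref{weak} says that $F(u)_k=\sqrt{\lambda_k}\,u_k$. Since $F(u)\in L^2(\Omega)$, we get $u\in H^1(\Omega)$, and hence $F(u)\in H^1(\Omega)$. By Parseval's identity, $V$ and
\begin{equation}\label{Vy}
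V_y=-P_y\big(F(u)\big)
\end{equation}
are in $H^1_\loc(\overline\C)$, with traces $u$ and $-F(u)$. Therefore the two functions
$$Y(x,y)=\int_0^yV(x,s)\,ds,\qquad Z=V_y+F(V)$$
are in $H^1_\loc(\overline\C)$ and vanish on $\{y=0\}$. They are weak solutions to
$$\Delta Y=-F(u),\qquad\Delta Z=F''(V)|\nabla V|^2,$$
with zero lateral Neumann data, where $\Delta$ and $\nabla$ act in $(x,y)$. The first equation is checked term by term in the series, and the second is the chain rule.

Reflect $Y$ and $Z$ oddly in $y$ and apply (E) in the smooth domain $\Omega\times\R$. The first equation gives $\nabla V=\nabla Y_y\in L^q_\loc(\overline\C)$ for all $q<\infty$. The second then gives $Z\in W^{2,q}_\loc(\overline\C)$, so $V_y=Z-F(V)\in W^{1,q}_\loc(\overline\C)$, again for all $q<\infty$. Applying (E) to $\Delta_xV=-V_{yy}$ on each slice $\Omega\times\{y\}$ and integrating in $y$, we find $V\in W^{2,q}(\Omega\times(0,1))$. Morrey's embedding yields $V\in C^{1,\alpha}(\overline\C)$. The boundary conditions at $y=0$ follow by continuity and from $Z(\cdot,0)=0$.
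\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of nonconstant least energy solutions for small $\e$}\label{S4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{theorem}\label{main}
There are $\e_0,C>0$, depending only on $p$ and $\Omega$, such that for $0<\e<\e_0$ problem \eqref{Pext} has a positive nonconstant solution $v_\e\in\mathsf{H}^\e(\C)\cap C^\infty(\C)\cap C^{1,\alpha}(\overline\C)$, for all $0<\alpha<1$, with
$$\mathcal{I}_\e(v_\e)\leq C\e^{n/2}.$$
Its trace $u_\e\in C^{1,\alpha}(\overline\Omega)$ is a positive nonconstant solution to \eqref{P} of least energy.
\end{theorem}

\begin{proof}
By Lemma \ref{compact}, the operator $B:L^2\to L^{p+1}$ attains its norm at some $f$, and we may replace $f$ by $|f|$. So $w=Bf\geq0$, normalized by $\|w\|_{p+1}=1$, attains
$$\sigma=\min_{0\neq g\in\mathcal{H}}\frac{Q(g)}{\|g\|_{p+1}^2}>0.$$
The Euler--Lagrange equation is $Q(w,g)=\sigma\int_\Omega w^pg\,dx$. Thus $u_\e=\sigma^{1/(p-1)}w$ is a solution, and $\int_\Omega u_\e^{p+1}\,dx=\sigma^r$. It has least energy, since by \eqref{energy} any solution satisfies $\sigma\|u\|_{p+1}^2\leq\|u\|_{p+1}^{p+1}$.

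Fix $x_0\in\Omega$ and $0\not\equiv\zeta\in C_c^\infty(\R^n)$. For small $\delta$, the function $g(x)=\zeta((x-x_0)/\delta)$ is supported in $\Omega$. By the Cauchy--Schwarz inequality and scaling,
$$Q(g)\leq\|g\|_2^2+\delta\|g\|_2\|\nabla g\|_2=C\delta^n,\qquad\|g\|_{p+1}^2=c\,\delta^{2n/(p+1)}.$$
Hence $\sigma\leq C\delta^{n/r}$, that is,
\begin{equation}\label{small}
\int_\Omega u_\e^{p+1}\,dx\leq C\e^{n/2}.
\end{equation}
The only constant solution is $1$, and it violates \eqref{small} for small $\e$. By \eqref{energy} and Theorem \ref{reg}, $v_\e=Eu_\e$ has all the stated properties.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spikes, the uniform bound and nonexistence for large $\e$}\label{S5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $u$ be any solution and $M=\max_{\overline\Omega}u$. From \eqref{D},
\begin{equation}\label{mean}
u(x)\leq P_{\delta t}u(x)+tM^p,\quad x\in\overline\Omega,~t>0.
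\end{equation}
Taking $f=1$ in \eqref{weak} gives $\int_\Omega u^p\,dx=\int_\Omega u\,dx$, so $M\geq1$. Integrating Young's inequalities $pu\leq u^p+p-1$ and $pu^p\leq u+(p-1)u^{p+1}$, we also get
\begin{equation}\label{mass}
\int_\Omega u\,dx\leq|\Omega|,\qquad\int_\Omega u\,dx\leq\int_\Omega u^{p+1}\,dx.
\end{equation}

\subsection{Spikes}

The next result applies to $u_\e$ by \eqref{small}. By \eqref{energy}, it also applies to the mountain pass solutions of \cite{SV}.

\begin{theorem}[Shape of low energy solutions]\label{shape}
Let $0<\e\leq1$ and let $u$ be a solution to \eqref{P} with $\int_\Omega u^{p+1}\,dx\leq K\e^{n/2}$. Then $1\leq\max u\leq C_K$. For $0<\eta\leq1$, the set $\{u>\eta\}$ meets at most $C_K\eta^{-n-1}$ of the cubes $\sqrt\e\,(J+[-\frac12,\frac12]^n)$, $J\in\mathbb{Z}^n$. In particular, $u_\e\to0$ in measure as $\e\to0$.
\end{theorem}

\begin{proof}
Theorem \ref{duhamel} gives $M\leq C_K$. Choose a point $x_i$ with $u(x_i)>\eta$ in each of the $m$ cubes in question, and let $t=\eta/(2M^p)\leq1$. By \eqref{mean}, $P_{\delta t}u(x_i)\geq\eta/2$. Summing over $i$ and using \eqref{kernel},
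$$\frac{m\eta}{2}\leq\frac{C}{(\delta t)^n}\int_\Omega\sum_{i=1}^m\Big(1+\frac{|x_i-z|}{\delta}\Big)^{-n-1}u(z)\,dz.$$
The points $x_i/\delta$ come from distinct unit cubes of the lattice, so the sum is bounded by a dimensional constant. By \eqref{mass}, $\int_\Omega u\,dz\leq K\delta^n$. Hence $m\leq CK\eta^{-1}t^{-n}\leq C_K\eta^{-n-1}$.
\end{proof}

\subsection{A bound for all solutions and all $\e>0$}

\begin{theorem}[Uniform bound]\label{unif}
There is $C_0$, depending only on $p$ and $\Omega$, such that $u\leq C_0$ for every $\e>0$ and every solution $u$ to \eqref{P}.
\end{theorem}

We first prove the Liouville theorem of \cite{Hu,Ou} in the weak form that we need. Write $X=(x,y)\in\R^{n+1}_+=\R^n\times(0,\infty)$.

\begin{lemma}\label{liouville}
Let $W\in H^1_\loc(\overline{\R^{n+1}_+})$ be continuous up to $\{y=0\}$, with $0\leq W\leq1$, and let $U=W(\cdot,0)$. Suppose that
\begin{equation}\label{limit}
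\iint_{\R^{n+1}_+}\nabla W\cdot\nabla\psi\,dX=\int_{\R^n}U^p\psi(x,0)\,dx,\quad\hbox{for all}~\psi\in C_c^\infty(\R^{n+1}).
\end{equation}
Then $U\equiv0$.
\end{lemma}

\begin{proof}
By density, \eqref{limit} holds for $H^1$ test functions with bounded support. Let $\tau=n+1-p(n-1)>0$. For $\mu>0$ consider the Kelvin transform $W_\mu(X)=(\mu/|X|)^{n-1}W(\mu^2X/|X|^2)$, with trace $U_\mu$. For test functions vanishing near the origin, it satisfies \eqref{limit} with $(\mu/|x|)^\tau U_\mu^p$ in place of $U^p$. Define
\begin{align*}
\Lambda&=\{\mu>0:U(x)\leq U_\mu(x)~\hbox{for}~0<|x|<\mu\},\\
A_\mu&=\{x:0<|x|<\mu,~(\mu/|x|)^\tau U_\mu(x)^p<U(x)^p\}.
\end{align*}

\smallskip
\noindent{\sc Step 1.} \emph{There is $c>0$ such that $|A_\mu|<c$ implies $\mu\in\Lambda$.}
Let $w=(W-W_\mu)_+$ for $|X|<\mu$ and $w=0$ elsewhere. Note that $0\leq w\leq1$ and that $W=W_\mu$ on $|X|=\mu$. Take a cutoff $0\leq\zeta\leq1$ that vanishes for $|X|<\eta$, equals $1$ for $|X|>2\eta$, and has $|\nabla\zeta|\leq2/\eta$. For $0<|x|<\mu$, the difference $U^p-(\mu/|x|)^\tau U_\mu^p$ is at most $pw$ on $A_\mu$ and is nonpositive off $A_\mu$. Testing both equations with $\zeta^2w$ and subtracting,
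$$\iint|\nabla(\zeta w)|^2\leq\iint w^2|\nabla\zeta|^2+p\int_{A_\mu}w(x,0)^2\,dx\leq C\eta^{n-1}+p|A_\mu|^{1/n}\|w(\cdot,0)\|_{\frac{2n}{n-1}}^2.$$
By the Sobolev trace inequality, the left hand side is at least $c\|(\zeta w)(\cdot,0)\|_{2n/(n-1)}^2$. Letting $\eta\to0$, we obtain $w(\cdot,0)=0$ when $|A_\mu|$ is small.

\smallskip
\noindent{\sc Step 2.} \emph{$\Lambda=(0,\infty)$.}
The set $\Lambda$ is closed in $(0,\infty)$, and it contains all small $\mu$ by Step 1. Let $\mu_0\in\Lambda$. If $0<|x|<\mu_0$, then either $U(x)=0$ or, because $\tau>0$, we have $(\mu_0/|x|)^\tau U_{\mu_0}(x)^p>U(x)^p$. In both cases $x\notin A_\mu$ for $\mu$ near $\mu_0$, and the same is true if $|x|>\mu_0$. By dominated convergence, $|A_\mu|\to0$ as $\mu\to\mu_0$. So $\Lambda$ is also open, by Step 1.

\smallskip
\noindent{\sc Step 3. Conclusion.}
For $R>1$, the choice $\mu=\sqrt R\,|x|$ gives $U(x)\leq R^{(n-1)/2}U(Rx)$. Now let $\zeta\in C_c^\infty(\R^{n+1})$ and test \eqref{limit} with $\psi=\zeta^2/(W+\eta)$. Since $\nabla W\cdot\nabla\psi\leq|\nabla\zeta|^2$, letting $\eta\to0^+$ yields $\int U^{p-1}\zeta(x,0)^2\,dx\leq\iint|\nabla\zeta|^2$. Applying this to $\zeta(\cdot/R)$, we find
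$$\int U^{p-1}\zeta(x,0)^2\,dx\leq R^{\frac{(n-1)(p-1)}{2}}\int U(Rx)^{p-1}\zeta(x,0)^2\,dx\leq R^{-\tau/2}\iint|\nabla\zeta|^2.$$
Letting $R\to\infty$ gives $U\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
Suppose that $u_j$ are solutions, with arbitrary parameters $\e_j=\delta_j^2$, such that $M_j=\max u_j=u_j(x_j)\to\infty$. Put $\ell_j=\delta_jM_j^{1-p}$. Using \eqref{mean} with $t=M_j^{1-p}/2$, and then \eqref{smooth} and \eqref{mass},
\begin{equation}\label{peak}
M_j\leq2P_{\ell_j/2}u_j(x_j)\leq C\min\{\ell_j,1\}^{-n}.
\end{equation}
Thus $\ell_j\to0$, however the $\e_j$ behave. Since $\partial\Omega$ is smooth, along a subsequence the domains $\Omega_j=(\Omega-x_j)/\ell_j$ converge to a set $D$ which is $\R^n$ or an open half space. By this we mean that $\chi_{\Omega_j}\to\chi_D$ locally uniformly off $\partial D$.

On $\Omega_j\times[0,\infty)$ define $W_j(x,y)=M_j^{-1}(P_{\ell_jy}u_j)(x_j+\ell_jx)$, and let $U_j=W_j(\cdot,0)$. The $W_j$ are harmonic and $0\leq W_j\leq1$. Also $|\partial_yW_j|\leq1$, by \eqref{Vy} and $|u_j^p-u_j|\leq M_j^p$. By Theorem \ref{reg},
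\begin{equation}\label{rescaled}
\iint_{\Omega_j\times(0,\infty)}\nabla W_j\cdot\nabla\psi\,dX=\int_{\Omega_j}\big(U_j^p-M_j^{1-p}U_j\big)\psi(x,0)\,dx
\end{equation}
for every Lipschitz $\psi$ with bounded support. For $\zeta\in C_c^\infty(\R^{n+1})$, the choice $\psi=\zeta^2W_j$ gives
\begin{equation}\label{cacc}
\iint_{\Omega_j\times(0,\infty)}|\nabla(\zeta W_j)|^2\,dX\leq\iint_{\R^{n+1}_+}|\nabla\zeta|^2\,dX+\int_{\R^n}\zeta(x,0)^2\,dx.
\end{equation}

Along a further subsequence, the bounded harmonic functions $W_j$ converge in $C^1_\loc(D\times(0,\infty))$ to some $W$. Because $|\partial_yW_j|\leq1$, we also have $U_j\to U:=W(\cdot,0^+)$ pointwise in $D$. By \eqref{cacc}, $\chi_{\Omega_j}\nabla W_j\rightharpoonup\chi_D\nabla W$ in $L^2$ on bounded subsets of $\R^{n+1}_+$. So \eqref{rescaled} passes to the limit and gives \eqref{limit} with the integrals taken over $D\times(0,\infty)$ and $D$. If $D$ is a half space, reflect $W$ evenly across $\partial D\times(0,\infty)$. In either case $W$ now satisfies \eqref{limit}. In particular it is harmonic in $\R^{n+1}_+$, and it is continuous up to $\{y=0\}$ since $|W_y|\leq1$.

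Lemma \ref{liouville} gives $U\equiv0$. But then \eqref{peak}, \eqref{kernel} and dominated convergence lead to the contradiction
\[
1\leq\frac{2}{M_j}P_{\ell_j/2}u_j(x_j)\leq C\int_{\Omega_j}\frac{U_j(x)}{(1+|x|)^{n+1}}\,dx\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Large $\e$}

\begin{theorem}\label{rigid}
If $1+\sqrt{\e\lambda_1}>pC_0^{p-1}$, with $C_0$ as in Theorem \ref{unif}, then \eqref{P} has no solution other than $u\equiv1$.
\end{theorem}

\begin{proof}
Take $f=u-u_\Omega$ in \eqref{weak}. Since $f$ has mean zero and $0<u\leq C_0$,
$$\big(1+\sqrt{\e\lambda_1}\big)\|f\|_2^2\leq Q(u,f)=\int_\Omega\big(u^p-(u_\Omega)^p\big)f\,dx\leq pC_0^{p-1}\|f\|_2^2.$$
Hence $f=0$. So $u$ is constant, and therefore equal to $1$.
\end{proof}

\end{document}
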